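\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\newenvironment{claims}{\begin{enumerate}[topsep=2pt,itemsep=0pt,label=\textnormal{\textbf{(\alph*)}}]}{\end{enumerate}}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sing}{\operatorname{Sing}}
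\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\END}{\hfill$\vartriangleleft$}

\begin{document}

\begin{center}
{\LARGE Shapes of surfaces that contain a circle through each point and twelve further circles\par}
\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lubbes classified the surfaces in $S^3$ that carry a family of great circles and a second family of circles. We show that either family in this hypothesis can be replaced by finitely many circles. More generally, if a surface in a sphere of any dimension is covered by a family of circles and contains twelve further circles, then it contains two circles through a general point. The number twelve is optimal. In particular, the classification holds for all surfaces in $S^3$ that are covered by great circles and contain eleven small circles, and it fails for ten.
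\\[2mm]
{\bf MSC2020:} 51B10, 51M15, 14J26, 14P25
\end{abstract}

\section{Introduction}

How many circles do we have to find on a surface before we know its shape?

For lines the answer is classical. If the lines of a ruled surface all meet three given skew lines, then the surface is a doubly ruled quadric. Thus three members of the second ruling force the whole ruling. Nilov and Skopenkov \cite{NS} proved that a surface in $\R^3$ with a line and a circle through each point is a quadric or a plane. They also pointed out that the criterion with three lines does not carry over to circles. For instance, a general complex ruled cubic contains fifteen complex circles but no family of them. In this article, we find the number that takes the place of three for real circles.

A \emph{surface} is an irreducible real algebraic subset of dimension two of the unit sphere $S^n\subset\R^{n+1}$. Its \emph{degree} is the degree of its complex projective closure. A circle in $S^n$ is \emph{great} if it has radius one, and \emph{small} if not. Following \cite{shapes}, a surface is \emph{celestial} if it contains at least two circles through a general point, and \emph{great} if it contains a great circle through a general point.

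Suppose that infinitely many points of an irreducible real algebraic curve in the space of planes cut $S^n$ in circles. The set $\cF$ of all these circles is called a \emph{family of circles}, and we say that $\cF$ \emph{covers} the Zariski closure of their union. A surface with infinitely many circles is covered by such a family, and a surface with infinitely many great circles is covered by a family of great circles.

For circles $A,B$ in the unit quaternions $S^3$, let $A\star B$ be the Zariski closure of their pointwise product. Our starting point is the following classification, whose quartic case comes from \cite{darboux}.

\begin{theoremext}[{Lubbes \cite[Theorem~1]{shapes}}]
\label{thm:A}
A great celestial surface $Z\subset S^3$ has degree $2$, $4$ or $8$. If $\deg Z=4$, then $Z$ is a Blum, Perseus, ring, EO or CO cyclide. If $\deg Z=8$, then $Z$ has Shape~I, II or~III, and $Z\in\{A\star B,B\star A\}$ for a great circle $A$ and a small circle $B$.
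\end{theoremext}

Here Blum, Perseus and ring cyclides are the smooth surfaces with six, five and four circles through a general point, respectively. EO and CO cyclides project stereographically to elliptic and circular cones. In each of the three shapes the real singular locus is a great circle. The surface is a union of two tori that meet along this circle (Shape~I), a torus whose small circles touch it (Shape~II), or the disjoint union of this circle and a torus (Shape~III).

For celestial surfaces that need not be great, we use the following result. It builds on the work of Schicho \cite{schicho}.

\begin{theoremext}[{Lubbes \cite[Theorem~1]{pencils}, \cite[Section~4]{shapes}}]
\label{thm:B}
A celestial surface in $S^3$ has degree $2$, $4$ or $8$. In the last case, its complex projective closure is the image of a birational morphism from $\P^1\times\P^1$ whose components have bidegree $(2,2)$.
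\end{theoremext}

Skopenkov and Krasauskas \cite{SK} showed that these octic surfaces are, up to M\"obius transformations, sums or products of two circles. Their singular loci are classified in \cite{self}, and the decomposition theorem is refined in \cite{FLS}. All these results start from two circles through each point.

We first state two corollaries of our main result, Theorem~\ref{thm:main}. The first replaces the second family in Theorem~\ref{thm:A} by the least possible number of small circles.

\begin{corollary}
\label{cor:eleven}
A great surface in $S^3$ that contains eleven small circles is celestial and satisfies all conclusions of Theorem~\ref{thm:A}. With ten small circles, even the conclusion about the degree is false.
\end{corollary}

The second corollary does not assume that any surface is given.

\begin{corollary}
\label{cor:grid}
Suppose that infinitely many pairwise disjoint circles in $S^3$ each meet twelve given circles. Then some celestial surface contains the twelve circles and all but finitely many of the others. This is false for eleven given circles.
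\end{corollary}

\begin{theorem}
\label{thm:main}
Suppose that the surface $Z\subset S^n$ is covered by a family of circles $\cF$.
\begin{claims}
\item $Z$ is celestial if and only if it contains at least twelve circles that do not belong to~$\cF$.
\item If $n=3$ and $Z$ contains twelve such circles, then $\deg Z\in\{2,4,8\}$. If moreover these twelve circles are great, or the members of $\cF$ are great, then $Z$ is a great celestial surface. It is therefore a 2-sphere, one of the five cyclides of Theorem~\ref{thm:A}, or a product of a great and a small circle that has Shape~I, II or~III.
\end{claims}
\end{theorem}

\begin{theorem}
\label{thm:sharp}
There exist non-celestial surfaces $Z_8,Z_{12}\subset S^3$ of degrees $8$ and $12$, each of which is covered by a family of great circles and contains exactly ten small circles. The surface $Z_8$ also contains a great circle outside its family. Hence, twelve cannot be replaced by eleven in Theorem~\ref{thm:main}(a).
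\end{theorem}

\begin{remark}
The main contributions of this article are Theorems~\ref{thm:main}(a) and~\ref{thm:sharp}. Their proofs do not use Theorems~\ref{thm:A} and~\ref{thm:B}, which supply the list of degrees and shapes in Theorem~\ref{thm:main}(b). The use of divisor classes on a smooth model and of the central projection follows \cite{pencils,shapes}. Recording which components of the singular fibers meet a section is a standard device for conic bundles, and the averaging argument in Section~\ref{sec:code} is due to Plotkin \cite{plotkin}.

We do not claim that twelve is optimal when the further circles are all required to be great, or when $Z$ is required not to lie in a 3-sphere. \END
\end{remark}

\noindent{\bf Overview.}
In Section~\ref{sec:model}, we turn a family of circles into a fibration. In Section~\ref{sec:div}, we attach multiplicities and binary words to the further circles. Section~\ref{sec:double} bounds the sum of the multiplicities. In Section~\ref{sec:code}, we deduce that a non-celestial surface with twelve further circles has one of four numerical types, and in Section~\ref{sec:exclude} we exclude these types. The examples are constructed in Section~\ref{sec:central}, and Section~\ref{sec:shape} completes the proofs.

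\section{Projective model for families of circles}
\label{sec:model}

In this section, we pass to complex points and introduce the numerical invariants of a family of circles.

Let $V:=\C^{n+2}$ and $q:=-x_0^2+x_1^2+\cdots+x_{n+1}^2$. Let $\S^n\subset\P(V)$ be the quadric $q=0$. Its real locus is $S^n$, so it contains no real lines. Points and curves are complex unless we call them real, and $\spn{\cdot}$ denotes the linear span. A \emph{complex circle} is a smooth conic that is the intersection of $\S^n$ with a plane. We identify a circle with the complex circle that contains it. Two different complex circles lie in different planes, so they meet in a scheme of length at most two.

\begin{notation}
Let $Z\subset S^n$ be covered by the family $\cF$. Let $X\subset\S^n$ be its Zariski closure and $d:=\deg X$. Let $\nu\colon S\to X$ be the minimal resolution of the normalization. It contracts no $(-1)$-curves, and complex conjugation lifts to $S$. We write $H$ for the pullback of a hyperplane section, $K$ for the canonical class, and $F$ for the numerical class of the strict transform of a general member of $\cF$. Thus $H^2=d$, $H\cdot F=2$ and $F^2\geq0$. Numerical and linear equivalence are denoted by $\equiv$ and $\sim$. \END
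\end{notation}

\begin{lemma}
\label{lem:move}
Suppose that $\nu$ maps the real curve $G\subset S$ isomorphically onto a circle.
\begin{claims}
\item If $G^2>0$, then $Z$ contains infinitely many circles through a general point.
\item If $G^2=0$, then $G$ is a fiber of a real fibration of $S$ over a smooth curve, and $\nu$ maps the fiber through a general real point onto a circle.
\end{claims}
\end{lemma}

\begin{proof}
(a) The Albanese map contracts the rational curve $G$. Since $G^2>0$, this map is constant and $h^1(\cO_S)=0$. Restriction to $G$ now shows that $|G|$ is base point free of dimension $G^2+1\geq2$. Like $G$, a general member is mapped isomorphically onto a complex circle. The members through a general real point form a real linear system of positive dimension, and its general real members give circles.

(b) A smooth rational curve with $G^2=0$ is a fiber of a fibration \cite[Proposition~V.4.3]{BHPV}. The fibration is determined by $G$ and is therefore real. The fiber through a general real point is real, and is mapped onto a complex circle with a real point.
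\end{proof}

For the rest of this section we suppose that $F^2=0$. By Lemma~\ref{lem:move}, this holds whenever $Z$ is not celestial. We obtain a real fibration $\pi\colon S\to C$ over a curve of genus $g$, with fibers $F_t$ of class $F$. For general $t$, the map $\nu$ is an isomorphism from $F_t$ onto a complex circle $A_t$, and $A_t$ determines $t$. The planes $\spn{A_t}$ define a subbundle $\cE\subset V\otimes\cO_C$ of rank three, and $\nu(F_t)\subset\P(\cE_t)$ for all $t\in C$.

The surface $S$ arises from a $\P^1$-bundle over $C$ by $\delta\geq0$ blowups, possibly at infinitely near points. Let $E_1,\ldots,E_\delta$ be the total transforms of the exceptional curves. We recall some standard facts \cite[Sections~V.2 and~V.3]{hartshorne}:
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item $E_j^2=K\cdot E_j=-1$, $E_j\cdot E_k=0$ for $j\neq k$, and $K^2=8-8g-\delta$.
\item Both $E_j$ and $F-E_j$ are classes of effective divisors that are contained in a fiber.
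\item The classes $F,E_1,\ldots,E_\delta$ form a basis of the lattice $F^\perp$. A divisor that is orthogonal to all of them is linearly equivalent to a pullback from $C$.
\end{itemize}

\begin{lemma}
\label{lem:r}
There exists an integer $r$ such that the following holds.
\begin{claims}
\item $K+H\equiv(r+2g-2)F$, $H\cdot E_j=1$ and $d=4r-\delta$.
\item $d\geq2r$. If $d=2r$, then $\cE^*=\pi_*\cO_S(H)$ and $\deg\cE^*=r$.
\item $d\geq4$. If $n=3$, then $\deg\cE^*=d/2$.
\end{claims}
\end{lemma}

\begin{proof}
(a) A component $G$ of a reducible fiber satisfies $K\cdot G\geq-1$. If equality holds, then $G$ is a $(-1)$-curve and thus $H\cdot G\geq1$. Hence, $(K+H)\cdot G\geq0$ for all such $G$. As $(K+H)\cdot F=0$, all these numbers vanish, so $K+H$ is numerically an integer multiple of $F$. This defines $r$ and gives $H\cdot E_j=1$. The formula for $d$ follows from $K^2=d-4(r+2g-2)$.

(b) Let $e:=\deg\cE^*$. Divide $q|_\cE$ by its zero divisor on $C$, which has some degree $k\geq0$, and call the result $q'$. The surface $q'=0$ in $\P(\cE)$ is irreducible and is mapped birationally onto $X$, so that
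\[
d=2e-k.
\]
A general hyperplane cuts $\cE$ in a subbundle $\cE'$ of rank two and degree $-e$. The corresponding smooth curve in $|H|$ is a double cover of $C$. By (a), adjunction and the Hurwitz formula, it has $2r$ branch points. These are zeros of the discriminant of $q'|_{\cE'}$, which is a non-zero section of a line bundle of degree $2e-2k$. Therefore, $2r\leq 2e-2k\leq d$, and $d=2r$ implies $e=r$.

The natural map $\cE^*\to\pi_*\cO_S(H)$ is an isomorphism at a general point. Since $\cO_S(H)$ is globally generated and $R^1\pi_*\cO_S=0$, we have $R^1\pi_*\cO_S(H)=0$. Riemann--Roch gives $\chi(H)=3(1-g)+d-r$, and thus $\deg\pi_*\cO_S(H)=d-r$. If $d=2r$, then the two bundles have the same degree and coincide.

(c) The hyperplane section $x_0=0$ of $X$ has no real points, so $d$ is even. If $d=2$, then $Z$ is a 2-sphere and $F^2=2$, which is excluded. Finally, $\S^3$ contains no planes, so $k=0$ if $n=3$.
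\end{proof}

\section{Divisor classes of directrices}
\label{sec:div}

In this section, we describe how the circles outside $\cF$ meet the fibers of $\pi$. \emph{From here until the end of Section~\ref{sec:exclude}, we assume that $Z$ is not celestial.}

\begin{definition}
A circle $B\subset Z$ is a \emph{directrix} if some irreducible curve in $S$ that is not contained in a fiber is mapped onto $B$. The union $\sigma$ of all such curves is the \emph{lift} of $B$; it is real. The degree $m$ of $\sigma\to B$ is the \emph{multiplicity} of $B$, so that $H\cdot\sigma=2m$.

For general $t$, the set $\sigma\cap F_t$ is mapped injectively into $B\cap A_t$. Hence, $\sigma\cdot F\in\{1,2\}$, and we call $B$ \emph{unisecant} or \emph{bisecant} accordingly. The lift of a unisecant directrix is a section of $\pi$, and defines a morphism $\varphi\colon C\to B$ of degree $m$. For directrices $B_i$ we write $\sigma_i$, $m_i$ and $\varphi_i$. \END
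\end{definition}

\begin{lemma}
\label{lem:dir}~
\begin{claims}
\item Each circle in $Z$ that does not belong to $\cF$ is a directrix.
\item At most two directrices are bisecant.
\item At most two unisecant directrices of multiplicity two define the same involution of~$C$.
\end{claims}
\end{lemma}

\begin{proof}
(a) Some irreducible curve in $S$ is mapped onto the circle. If this curve lies in $F_t$, then the plane of the circle is $\P(\cE_t)$ and the circle belongs to $\cF$.

(b) Suppose that $B_1,B_2,B_3$ are bisecant. For general $t$, the line $L_{i,t}:=\spn{B_i}\cap\spn{A_t}$ meets $\S^n$ in two points of $B_i$, both of which move with $t$. For $i\neq j$, the lines $L_{i,t}$ and $L_{j,t}$ are different. So they span $\spn{A_t}$ and meet in a point of $\spn{B_i}\cap\spn{B_j}$.

The planes $\spn{B_i}$ and $\spn{B_j}$ do not lie in a common 3-space, because $Z$ is not a 2-sphere. Thus they meet in a single real point $p_{ij}$. The moving lines $L_{i,t}$ have at most one point in common, and it follows that $p_{12}=p_{13}=p_{23}=:p$. Moreover, $p\notin\S^n$, since both points of $L_{1,t}\cap\S^n$ move.

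The projection from $p$ sends $B_1,B_2,B_3$ to pairwise skew real lines, and the $A_t$ to common transversals of these lines. Hence, the image of $X$ is a smooth quadric with two real rulings, and $X$ is its preimage in $\S^n$. The preimage of a general line of either ruling is a complex circle, as the examples $A_t$ and $B_1$ show. So $Z$ is celestial, which is a contradiction.

(c) If three of them define the involution $\iota$, then $A_t$ and $A_{\iota(t)}$ share three points for general $t$. They would then coincide, although $A_t$ determines $t$.
\end{proof}

A \emph{word} of length $l$ is a vector in $\{\pm1\}^l$. Let $\dist(w,w')$ be the number of coordinates in which two words differ. Their inner product is then $l-2\dist(w,w')$. The real structure halves the length of the words in the next proposition, which is essential for our bound.

\begin{proposition}
\label{prp:word}
Suppose that there is a unisecant directrix. Then $\delta=2l$ with $0\leq l\leq r$, so that $d=4r-2l$. We can assign to each unisecant directrix $B_i$ a word $w_i$ of length $l$ such that the following holds.
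\begin{claims}
\item If $i\neq j$, then $\dist(w_i,w_j)=r-m_i-m_j+\sigma_i\cdot\sigma_j\geq r-m_i-m_j$.
\item If $w_i=-w_j$, then $H-\sigma_i-\sigma_j$ is linearly equivalent to a pullback from $C$.
\item If $m_i=1$ for some $i$, then $g=0$ and $r\geq3$.
\end{claims}
\end{proposition}

\begin{proof}
The conjugate $\overline{E}_k$ of $E_k$ lies in $F^\perp$, has square $-1$ and satisfies $H\cdot\overline{E}_k=1$. So its class is $E_{k'}$ or $F-E_{k'}$ for some $k'$, and $k\mapsto k'$ is an involution.

We claim that $k'\neq k$. If $\overline{E}_k\equiv F-E_k$, then a real section $\sigma$ satisfies $\sigma\cdot E_k=1-\sigma\cdot E_k$, which is absurd. If $\overline{E}_k\equiv E_k$, then $\overline{E}_k\cdot E_k=-1$, so both divisors lie in the same fiber. By Zariski's lemma they differ by a multiple of this fiber, and thus they are equal. But then $\nu_*E_k$ is a real line in $\S^n$. This proves the claim.

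Hence, $\delta=2l$, and $l\leq r$ by Lemma~\ref{lem:r}. We renumber so that $1,\ldots,l$ represent the pairs $\{k,k'\}$. As $E_k$ and $F-E_k$ are effective and lie in fibers, we have $\sigma_i\cdot E_k\in\{0,1\}$. We set
\[
w_i:=(1-2\,\sigma_i\cdot E_k)_{1\leq k\leq l}.
\]
Since the sections are real, $\sigma_i\cdot E_k=\sigma_j\cdot E_k$ if and only if $\sigma_i\cdot E_{k'}=\sigma_j\cdot E_{k'}$.

(a) Expanding $\sigma_i-\sigma_j$ in the basis of $F^\perp$ gives $(\sigma_i-\sigma_j)^2=-2\dist(w_i,w_j)$. Adjunction and Lemma~\ref{lem:r}(a) give $\sigma_i^2=2m_i-r$. The formula follows.

(b) The divisor $H-\sigma_i-\sigma_j$ is orthogonal to $F,E_1,\ldots,E_\delta$.

(c) We have $C\cong B_i$ and $\sigma_i^2=2-r$. If $r\leq2$, then Lemma~\ref{lem:move} applied to $\sigma_i$ gives a second circle through a general point of $Z$.
\end{proof}

\section{Double points on a general circle}
\label{sec:double}

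A directrix of multiplicity $m>1$ forces different circles $A_t$ to meet. In this section, we count such intersections.

\begin{proposition}
\label{prp:budget}
Any finite set of directrices $B_i$ satisfies
\[
\sum_i(\sigma_i\cdot F)(m_i-1)\leq d-4.
\]
\end{proposition}

\begin{proof}
Let $t\in C$ be general. The points of the sets $\sigma_i\cap F_t$ have pairwise different images in $A_t$. The image of a point of $\sigma_i\cap F_t$ is general on $B_i$, so it has $m_i-1$ further preimages on $\sigma_i$. All these further preimages form a set $\Sigma\subset\nu^{-1}(A_t)\setminus F_t$, and the left-hand side equals $|\Sigma|$.

First, suppose that the general circles $A_s$ have no common point. Then $\nu^{-1}(A_t)$ is the union of $F_t$ and a finite set. The hyperplanes through $\spn{A_t}$ cut out $A_t$ as a subscheme of $X$, and $\nu$ is an isomorphism near a general point of $F_t$. Their pullbacks are therefore of the form $F_t+M$, where $M$ moves in a linear system without fixed components. Each $M$ contains $\Sigma$, and thus $|\Sigma|\leq(H-F)^2=d-4$.

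Now suppose that the $A_s$ have a common point $p$. Then $\nu$ contracts a curve to $p$, so $p\in\Sing X$. A complex circle through $p$ does not lie in the tangent hyperplane of $\S^n$ at $p$. Hence, the projection from $p$ maps $X$ birationally onto a surface $Y$, and $\deg Y\leq d-2$. It sends $A_s$ to a line $L_s$. These lines form a $\P^1$-bundle $S'\to C$ with a birational morphism $S'\to Y$, and $S'$ is isomorphic to $S$ over a dense open subset of $C$. As $t$ is general, we may regard $\Sigma$ as a set of points of $S'$ that lie outside the fiber over $t$ and are mapped into $L_t$.

If the $L_s$ have no common point, then the argument above, applied to the hyperplanes through $L_t$, gives $|\Sigma|\leq\deg Y-2\leq d-4$. If they have a common point, then two of them meet only there. A general point of $B_i$ is not projected to this point. Hence, $\Sigma$ is empty, and we conclude by Lemma~\ref{lem:r}(c).
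\end{proof}

\begin{lemma}
\label{lem:bisecant}
If there are at least twelve directrices, then each bisecant directrix has multiplicity at least two.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is the lift of a bisecant directrix of multiplicity one. Then $\sigma$ is a smooth rational curve, $g=0$, and adjunction gives $\sigma^2=4-2r$. The class $H-\sigma$ lies in $F^\perp$ and has square $d-2r\geq0$. It is therefore a multiple of $F$, and we find that
\[
d=2r\quad\text{and}\quad\sigma\equiv H-(r-1)F.
\]
By Lemma~\ref{lem:dir}(b), there are at least ten unisecant directrices $B_i$. They satisfy $2m_i-r+1=\sigma\cdot\sigma_i\geq0$.

If $r\geq4$, then $m_i-1\geq\max\{1,(r-3)/2\}$. Proposition~\ref{prp:budget} yields $\max\{10,5r-15\}\leq2r-4$, which has no solution.

If $r=3$, then $l=3$. The unisecant directrices of multiplicity one have different words, so there are at most eight. As $\sigma^2<0$, no other irreducible curve has the class of $\sigma$, so there is only one bisecant directrix of multiplicity one. At most $d-4=2$ directrices have higher multiplicity. This adds up to at most eleven.

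If $r\leq2$, then $d=4$ and all multiplicities equal one. This contradicts Proposition~\ref{prp:word}(c).
\end{proof}

\section{Numerical types via binary codes}
\label{sec:code}

Directrices of low multiplicity have words that are far apart, whereas those of high multiplicity are limited by Proposition~\ref{prp:budget}. In this section, we combine these two restrictions.

For $k\geq1$, let $M(l,k)$ be the largest number of words of length $l$ with pairwise distances at least $k$. We have $M(l,1)=2^l$, and $M(l,2)=2^{l-1}$ if $l\geq1$. The Plotkin bound \cite{plotkin} states that
\[
M(l-1,k-1)=M(l,k)\leq2\left\lfloor\frac{k}{2k-l}\right\rfloor
\quad\text{if $k$ is even and $2k>l$.}
\]

\begin{lemma}
\label{lem:obtuse}
Let $W$ be a set of words of length $l\geq1$ whose pairwise inner products are non-positive.
\begin{claims}
\item If one word has a negative inner product with all others, then $|W|\leq l+1$.
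\item If $|W|=l+4\leq12$, then $W$ contains two different pairs $\{w,-w\}$.
\end{claims}
\end{lemma}

\begin{proof}
Join two words by an edge if their inner product is negative. Different components of this graph are orthogonal. Write a linear relation as $\sum_{w\in I}c_ww=\sum_{w\in J}c_ww$, with $I,J$ disjoint and $c_w>0$. The two sides have a non-positive inner product, so both vanish. Pairing them with the remaining words shows that $I$ and $J$ are unions of components.

Hence, a component carries at most one relation up to scaling, and all coefficients of this relation can be taken positive. At least $|W|-l$ components carry a relation, which proves (a).

A component with a relation has at least two elements, and if it has two, then it is a pair $\{w,-w\}$. It cannot have exactly three, because the word with the largest coefficient would be opposite to both of the others. If (b) were false, then four such components would contain at least $2+4+4+4>12$ words.
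\end{proof}

\begin{proposition}
\label{prp:types}
If $B_1,\ldots,B_{12}$ are different directrices, then they are all unisecant and one of the following holds:
\begin{enumerate}[topsep=2pt,itemsep=0pt,label=\textnormal{T\arabic*.}]
\item $(r,l)=(4,0)$ and all multiplicities are two.
\item $(r,l)=(6,6)$, four multiplicities are one and eight are two.
\item $(r,l)=(4,4)$, eight multiplicities are one and four are two.
\item $(r,l)=(8,8)$ and all multiplicities are two.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B_1,\ldots,B_N$ be the unisecant ones, so that $N\in\{10,11,12\}$. By Proposition~\ref{prp:budget} and Lemma~\ref{lem:bisecant},
\begin{equation}
\label{eq:sum}
\sum_{i\leq N}(m_i-1)\leq d-4-2(12-N),\qquad\text{where } d=4r-2l.
\end{equation}
Let $N_1$ and $N_2$ be the numbers of indices $i\leq N$ with $m_i=1$ and $m_i\leq2$, respectively. The left-hand side of \eqref{eq:sum} is at least $2N-N_1-N_2$, and thus
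\begin{equation}
\label{eq:N}
N_1+N_2\geq28-d.
\end{equation}
In particular, $N_1\geq16-d$. By Proposition~\ref{prp:word}(a),
\begin{equation}
\label{eq:code}
N_1\leq M(l,r-2)\ \text{ if } r\geq3,\qquad N_2\leq M(l,r-4)\ \text{ if } r\geq5.
\end{equation}

If $r\leq2$, then $N_1\geq8$, which contradicts Proposition~\ref{prp:word}(c). If $r=3$, then $4+2l\leq N_1\leq2^l$, which is false for $l\leq3$. If $r=4$ and $l\geq1$, then $2l\leq N_1\leq2^{l-1}$. This forces $(l,N_1,N_2)=(4,8,12)$, which is T3. If $(r,l)=(4,0)$, then $m_i+m_j\geq4$ for all different $i,j\leq N$. Now \eqref{eq:N} forces $(N_1,N_2)=(0,12)$, which is T1.

Suppose that $r\geq5$. Among $k$ words, each coordinate separates at most $\lfloor k^2/4\rfloor$ pairs. Summing the distances over a $k$-element set $I\subset\{1,\ldots,N\}$ therefore gives
\begin{equation}
\label{eq:avg}
\binom{k}{2}r-(k-1)\sum_{i\in I}m_i\leq\left\lfloor\frac{k^2}{4}\right\rfloor l.
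\end{equation}
We take $k=N$ and substitute \eqref{eq:sum}. For $N=12$, $11$ and $10$ we obtain, respectively,
\[
4r+7(r-l)\leq44,\qquad r+2(r-l)\leq10,\qquad 2r+7(r-l)\leq18.
\]
As $l\leq r$, the first inequality holds in all three cases. It leaves the sixteen pairs $(r,l)$ in Table~\ref{tab:cases}.

For each of these pairs, $N_2\geq3$ by \eqref{eq:N}. So \eqref{eq:avg} with $k=3$ shows that $N_1\leq2$ if $3r-2l>6$, and that $N_1\leq1$ if $3r-2l>8$. The other bounds in the table come from \eqref{eq:code} and $N_2\leq12$.

\begin{table}[!ht]
\centering
\caption{The cases with $r\geq5$.}
\label{tab:cases}
\vspace{2mm}
$\begin{array}{c|cccccccc}
(r,l)&(5,2)&(5,3)&(5,4)&(5,5)&(6,4)&(6,5)&(6,6)&(7,5)\\\hline
28-d   &12&14&16&18&12&14&16&10\\
N_1\leq& 1& 1& 2& 4& 1& 2& 4& 1\\
N_2\leq& 4& 8&12&12& 8&12&12& 4\\
\multicolumn{9}{c}{}\\
(r,l)&(7,6)&(7,7)&(8,7)&(8,8)&(9,8)&(9,9)&(10,10)&(11,11)\\\hline
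28-d   &12&14&10&12& 8&10& 8& 6\\
N_1\leq& 1& 2& 1& 2& 1& 1& 1& 1\\
N_2\leq& 8&12& 8&12& 4& 6& 6& 4
\end{array}$
\end{table}

Only $(6,5)$, $(6,6)$, $(7,7)$ and $(8,8)$ are compatible with \eqref{eq:N}. For $(6,6)$ we get T2.

For $(8,8)$, the $N_2$ words with $m_i\leq2$ have non-positive inner products. A word with $m_i=1$ has a negative inner product with all the others. Thus $N_1\geq1$ would give $N_1+N_2\leq2+9$ by Lemma~\ref{lem:obtuse}(a), against \eqref{eq:N}. Hence, T4 holds.

For $(6,5)$ and $(7,7)$ we have $(N_1,N_2)=(2,12)$, say with $m_1=m_2=1$. The words $w_1$ and $w_2$ agree in $c\leq2$ coordinates. Suppose that $w_i$, with $i\geq3$, differs from them in $c_i$ of these coordinates. Then
\[
l-c+2c_i=\dist(w_1,w_i)+\dist(w_2,w_i)\geq2r-6=l+1,
\]
and thus $c_i=c\geq1$. So the ten words $w_3,\ldots,w_{12}$ agree in some coordinate. This is impossible, since $M(4,2)$ and $M(6,3)$ are at most eight.
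\end{proof}

\section{Excluding the four types}
\label{sec:exclude}

In this section, we show that none of the types in Proposition~\ref{prp:types} occurs. If $g=0$ and $m_i=2$, then $P_i$ denotes the two-dimensional space of binary quadratic forms whose zero divisors are the fibers of $\varphi_i$.

\begin{lemma}
\label{lem:T1}
Type T1 does not occur.
\end{lemma}

\begin{proof}
Here $S$ is a $\P^1$-bundle, and the $\sigma_i$ are pairwise disjoint by Proposition~\ref{prp:word}(a). Hence, $S=C\times\P^1$ and $\sigma_i=C\times\{s_i\}$. The restriction of $\nu$ to $C\times\{s\}$ is given by a linear map $V^*\to H^0(C,L)$ that is quadratic in $s$, where $L$ is a line bundle of degree four.

This map has rank three for twelve values of $s$. Its $4\times4$ minors have degree eight in $s$, so they vanish identically. Thus for general $s$, the curve $\nu(C\times\{s\})$ spans a plane. This plane is not contained in $\S^n$, because that is so for $s=s_1$. The curve therefore has degree at most two. As $\deg L=4$, this contradicts the birationality of $\nu$.
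\end{proof}

\begin{lemma}
\label{lem:T2}
Type T2 does not occur.
\end{lemma}

\begin{proof}
Let $m_1=\cdots=m_4=1$, so that $C\cong\P^1$. For these four words, equality holds in \eqref{eq:avg}. So each coordinate splits them into two pairs, and any two of them agree in exactly two coordinates. Their sum is zero. After permuting the coordinates and changing signs, they span the space of vectors $(x,x,y,y,z,z)$.

The other eight words are pairwise different and have non-positive inner products with $w_1,\ldots,w_4$. They are thus orthogonal to these four, so they are all eight words of the form $(x,-x,y,-y,z,-z)$. Hence, they form four pairs with $w_i=-w_j$. For such a pair, $\sigma_i\cdot\sigma_j=4$ by Proposition~\ref{prp:word}(a).

We claim that $P_i=P_j$ for such a pair. The maps $\varphi_i$ and $\varphi_j$ agree on a divisor $U$ of degree four, and they send it into the scheme $T:=B_i\cap B_j$. So $T$ has length two and $U=\varphi_i^*T=\varphi_j^*T$. If $T$ is reduced, then the maps share two fibers and the claim follows. Otherwise, we choose coordinates on $B_i$ and $B_j$ that agree on $T$ and vanish at its point. Then $\varphi_i=u/v$ and $\varphi_j=u/v'$ for quadratic forms $u,v,v'$, and these functions agree modulo $u^2$. Thus $u$ divides $v-v'$, which proves the claim.

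By Lemma~\ref{lem:dir}(c), the four pairs define four different involutions $\iota$ of $C$. For each of them and general $t_0$, the circles $A_{t_0}$ and $A_{\iota(t_0)}$ share two points, so their planes share a line.

By Lemma~\ref{lem:r}(b), we have $\deg\cE^*=6$. Restriction to $\sigma_1,\sigma_2,\sigma_3$ gives an injection $\cE^*\to\cO(2)^3$, and it is an isomorphism because the degrees agree. The map $\cE_t\to V/\cE_{t_0}$ is thus given by a matrix that is quadratic in $t$ and vanishes at $t_0$. After division by $t-t_0$, its $2\times2$ minors are quadratic. They vanish at the four points $\iota(t_0)$, and hence identically.

It follows that any two of the planes $\P(\cE_t)$ share a line. Such planes either lie in a 3-space or contain a common line. The former contradicts $d=12$, and the latter contradicts $H^0(\cE)=0$.
\end{proof}

In the remaining two types, $X$ turns out to be a double cover of a ruled surface.

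\begin{lemma}
\label{lem:ruled}
Suppose that T3 or T4 holds, and let $c:=r/2$. Then $g=0$, and there exist a point $p\notin\S^n$ and a morphism $\rho\colon S\to\P^1$ with fibers of class $H-cF$ such that the projection $\tau_p$ from $p$ has the following properties.
\begin{claims}
\item $\tau_p\circ\nu=\eta\circ(\pi,\rho)$, where $\eta(t,h)=b(t)+h\,a(t)$. Here $a$ and $b$ are vectors of binary forms of degree $c$ that are linearly independent for each $t\in\P^1$.
\item $\eta$ maps $\P^1\times\P^1$ birationally onto a surface $Y$ of degree $r$.
\item $\tau_p$ maps each $B_i$ isomorphically onto a conic.
\end{claims}
\end{lemma}

\begin{proof}
The $l+4$ words with $m_i=c/2$ have pairwise distances at least $l/2$. By Lemma~\ref{lem:obtuse}(b), we may assume that $w_1=-w_2$ and $w_3=-w_4$ are among them. By Proposition~\ref{prp:word}(b), $H-\sigma_1-\sigma_2\sim\pi^*D$ for some divisor $D$, and intersecting with $H$ gives $\deg D=c$. Likewise, $\sigma_3+\sigma_4\equiv H-cF$. If $i\geq3$ and $m_i=c/2$, then $(H-cF)\cdot\sigma_i=0$, so $\sigma_i$ is disjoint from $\sigma_1\cup\sigma_2$.

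For T3, we have $g=0$ by Proposition~\ref{prp:word}(c). For T4, restriction to $\sigma_i$ shows that twice a fiber of $\varphi_i$ is linearly equivalent to $D$, for each $i\geq3$. This leaves at most four involutions if $g=1$. If $g\geq2$, then there is only the hyperelliptic involution. But these ten maps define at least five involutions by Lemma~\ref{lem:dir}(c), so again $g=0$.

The divisors $\sigma_1+\sigma_2$ and $\sigma_3+\sigma_4$ are now defined by sections $z_0,z_1$ of $\cO_S(H-cF)$ without common zeros. Let $\rho:=z_1/z_0$. By Lemma~\ref{lem:r}(b), the sections give an injection $\cO(c)^2\to\cE^*$, where $\deg\cE^*=2c$. The quotient by the saturation of its image is a globally generated line bundle of degree at most zero. So it is trivial, and we obtain an exact sequence
\[
0\to\cO(c)^2\to\cE^*\to\cO\to0.
\]
The composition $V^*\otimes\cO\to\cE^*\to\cO$ defines a point $p$ that lies in all planes $\P(\cE_t)$. The linear forms that vanish at $p$ generate the subbundle $\cO(c)^2$. This means that $\tau_p\circ\nu=z_0\,b(t)+z_1\,a(t)$, with $a$ and $b$ as in (a).

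This vector vanishes nowhere, so $p\notin X$. Since $p\in\spn{A_t}$, it follows that $p\notin\S^n$. Both $\tau_p|_X$ and $(\pi,\rho)$ have degree two, which proves (b).

If $p\in\spn{B_i}$, then the covering involution of $\tau_p|_{\S^n}$ acts non-trivially on $B_i$ and preserves each $A_t$. Then $B_i$ is bisecant, contrary to Proposition~\ref{prp:types}. This proves (c).
\end{proof}

\begin{lemma}
\label{lem:T34}
Types T3 and T4 do not occur.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:ruled}.

Suppose that T3 holds. The four directrices of multiplicity two are projected to at least two different conics. A general point of such a conic has at least two preimages under the finite birational map $\eta$, so the conic lies in $\Sing Y$. A general hyperplane section of $Y$ is then an irreducible quartic curve with at least four singular points. This is impossible, as its arithmetic genus is at most three.

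Suppose that T4 holds. Each $\sigma_i$ lies in a fiber $\rho^{-1}(h_i)$, and such a fiber contains at most two sections. After renumbering and changing the coordinate $h$, we may assume that $h_1,\ldots,h_4$ are different and finite. The vector $x_i:=b+h_i\,a$ represents $\tau_p\circ\varphi_i$. For $i\neq j$ in $\{1,\ldots,4\}$, the points $x_i(t)$ and $x_j(t)$ determine the plane $\spn{A_t}$. Hence, $P_i\neq P_j$, and $P_i\cap P_j$ is spanned by one quadratic form. Let $G_{ij}$ be its zero divisor.

Fix such a pair $i,j$, with quadratic form $u$ and divisor $G=G_{ij}$. After trivializing $\cO(1)$ near $G$, we can restrict forms to the ring $R:=\cO_G$. This ring is $\C\times\C$ or $\C[\varepsilon]/(\varepsilon^2)$. If $P_k=\spn{u,v_k}$, then the components of $x_k$ are quadratic in $u$ and $v_k$. So $x_k|_G=v_k^2\,p_k$, where $v_k$ is a unit in $R$ and $p_k$ is a non-zero constant vector. This applies to $k\in\{i,j\}$, and $p_i,p_j$ are independent by Lemma~\ref{lem:ruled}(a). For the other two indices $k$ we obtain
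\begin{equation}
\label{eq:G}
x_k|_G=\alpha_k\,v_i^2\,p_i+\beta_k\,v_j^2\,p_j\qquad\text{with }\alpha_k,\beta_k\in\C\setminus\{0\}.
\end{equation}

We claim that $v_i^2,v_j^2\in R$ are linearly independent over $\C$. If not, then all four maps $\varphi_k$ are constant on the scheme $G$. So $P_k=\spn{u,v_k}$ for all $k\leq4$, and we can scale the $v_k$ to have the same square in $R$. A unit in $R$ has at most two square roots up to sign, so two of the $P_k$ coincide. This contradiction proves the claim.

By the claim and \eqref{eq:G}, the divisor $G_{ij}$ is not a fiber of $\varphi_k$ for the other two indices $k$. Therefore, $G_{23}$, $G_{24}$ and $G_{34}$ are different. Any two of them are fibers of the same map, so they are pairwise disjoint.

Choose a linear form $\lambda$ that vanishes on the conic $\tau_p(B_1)$ but not on $Y$. Then $\lambda(x_k)=(h_k-h_1)\,\lambda(a)$, and $\lambda(a)$ is a non-zero binary quartic. For $i,j\in\{2,3,4\}$, we apply $\lambda$ to \eqref{eq:G} with $k=1$. The claim gives $\lambda(p_i)=0$, and thus $\lambda(a)$ vanishes on $G_{ij}$. So a non-zero quartic vanishes on the divisor $G_{23}+G_{24}+G_{34}$ of degree six, which is absurd.
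\end{proof}

Proposition~\ref{prp:types} and Lemmas~\ref{lem:T1}, \ref{lem:T2} and~\ref{lem:T34} together prove the following.

\begin{proposition}
\label{prp:eleven}
If $Z$ is not celestial, then there are at most eleven directrices.
\end{proposition}

\section{Extremal surfaces via central projection}
\label{sec:central}

In this section, we construct the surfaces of Theorem~\ref{thm:sharp}. Let $\tau\colon\S^3\to\P^3$ be the projection that forgets $x_0$. It identifies antipodal points, and the great circles are the preimages of the real lines.

\begin{lemma}
\label{lem:central}
Let $a$ and $b$ be vectors of four real binary forms, of degrees $\alpha$ and $\beta$, that are independent at each complex $t\in\P^1$. Suppose that the lines $\spn{a(t),b(t)}$ sweep out a non-planar surface $Y$, and that a general one of them determines $t$.
\begin{claims}
\item A general point of $Y$ lies on exactly one of these lines. The real locus $Z$ of $\tau^{-1}(Y)$ is a surface of degree $2(\alpha+\beta)$ that is covered by a family of great circles.
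\item Let $x$ be a real quadratic parametrization of a smooth conic in $Y$. This conic is the image of a small circle in $Z$ if and only if $|x|^2$ is the square of a real quadratic form. In that case it is the image of two small circles.
\end{claims}
\end{lemma}

\begin{proof}
(a) A non-planar surface with two lines through a general point is a smooth quadric, and there the two lines belong to different irreducible families. This gives the first assertion, and hence $\deg Y=\alpha+\beta$. The preimage of a general line is an irreducible conic, so $\tau^{-1}(Y)$ is irreducible of degree $2\deg Y$.

(b) The preimage of the conic is parametrized by $(\pm\sqrt{|x|^2}:x)$.
\end{proof}

\begin{example}
\label{exm:8}
We identify $\P^1$ with the projective closure of the conic $c^2+s^2=1$, and set
\[
a:=(1,\,0,\,s,\,0),\qquad b:=(2s,\,s,\,2,\,2c).
\]
After homogenizing, $a$ vanishes nowhere, and a dependence between $a$ and $b$ would require $c=s=0$. A general line $\spn{a,b}$ meets the plane $x_1=2x_2$ only in the point $b$, which determines $(c,s)$. So Lemma~\ref{lem:central} gives a surface $Z_8$ of degree eight.

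For $h\in\R$, the vector $b+h\,a$ parametrizes a smooth conic in the plane $2(x_1-2x_2)=h(x_3-hx_2)$, and
\[
|b+h\,a|^2=(h^2+8)+8h\,s+(h^2+1)\,s^2.
\]
The positive square root of this function is invariant under $c\mapsto-c$. It is therefore linear in $1,c,s$ exactly if the discriminant with respect to $s$ vanishes, that is, if
\[
h^4-7h^2+8=0.
\]
This equation has four real roots, and they give eight small circles. Two more small circles lie over the conic
\[
2a-s\,b=(2c^2,\,-s^2,\,0,\,-2sc),\qquad |2a-s\,b|^2=(2c^2+s^2)^2,
\]
which is parametrized by $(c:s)$ and lies in the plane $x_3=0$. Finally, $a$ traces the line $x_2=x_4=0$. This is not one of the lines $\spn{a,b}$, so it gives a great circle outside the family. We have found eleven further circles.

It remains to see that $Z_8$ is not celestial. The birational morphism $(t,h)\mapsto b(t)+h\,a(t)$ has degree two in $t$ and degree one in $h$. Hence, a line or smooth conic in $Y$ that is not contained in $\Sing Y$ is a parameter curve. By the computation above, only finitely many circles in $Z_8$ lie outside the family. Thus a general point lies on only one circle. \END
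\end{example}

\begin{example}
\label{exm:12}
We use linear coordinates on $\R^4$ in which the Euclidean norm is
\begin{align*}
|x|^2&=\left(2x_1+2x_2+\tfrac{27}{5}x_3\right)^2+5(x_1-x_2)^2+\tfrac{19}{5}x_3^2+x_4^2\\
&=9\left(x_1+x_2+\tfrac65x_3\right)^2+20(x_3^2-x_1x_2)+x_4^2,
\end{align*}
and set
\[
a:=(-3t-2t^{-1},\ 2t+3t^{-1},\ 0,\ 4),\qquad b:=(t^2,\ t^{-2},\ 1,\ 0).
\]
The vectors $t\,a$ and $t^2\,b$ have degrees two and four. They are independent for all $t$, including $0$ and $\infty$. A general line $\spn{a,b}$ meets the plane $x_3=0$ only in the point $a$, which determines $t$. So Lemma~\ref{lem:central} gives a surface $Z_{12}$ of degree twelve.

The vectors $a$ and $b$ trace smooth conics with parameters $t$ and $t^2$, and
\[
|a|^2=129\,(t+t^{-1})^2,\qquad |b|^2=9\left(t^2+\tfrac65+t^{-2}\right)^2.
\]
Three more conics, each with parameter $z$, are obtained by substitution:
\[
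\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
z & b+z\,a & |b+z\,a|^2\\\hline
\tfrac15(t-t^{-1}) & (10z^2+1,\ 10z^2+1,\ 1,\ 4z) & (40z^2+\tfrac{48}{5})^2\\
\tfrac12(t+2t^{-1}) & (-2z^2-2,\ 4z^2-\tfrac12,\ 1,\ 4z) & (14z^2+\tfrac{39}{10})^2\\
-\tfrac12(2t+t^{-1}) & (4z^2-\tfrac12,\ -2z^2-2,\ 1,\ 4z) & (14z^2+\tfrac{39}{10})^2
\end{array}
\]
The five conics lie in different planes, so $Z_{12}$ contains ten small circles.

The $\P^1$-bundle of the lines $\spn{a,b}$ is the Hirzebruch surface of index two. If $\sigma$ is its negative section and $f$ a fiber, then the hyperplane class is $\sigma+4f$. So every irreducible curve other than $\sigma$ and the fibers has degree at least four. As in Example~\ref{exm:8}, only finitely many circles lie outside the family, and $Z_{12}$ is not celestial. \END
\end{example}

\section{Shapes}
\label{sec:shape}

In this section, we prove the results stated in the introduction. One more lemma is needed for the case in which the twelve further circles are great.

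\begin{lemma}
\label{lem:great}
A celestial surface $Z\subset S^3$ that contains twelve great circles is great.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:B}, we have $d\in\{2,4,8\}$. Recall that a surface of degree $d$ in $\S^3$ is cut out by a hypersurface of degree $d/2$. If $d=2$, then $Z$ is a 2-sphere that contains a great circle, and so it is great.

Suppose that $d=4$, and let $X'$ be the antipodal image of $X$. If $X'\neq X$, then the curve $X\cap X'$ has degree at most eight and cannot contain the twelve great circles. Hence, $X'=X$ and $\tau(X)$ is a real quadric. It contains a real line, and therefore a real line through each real point. Thus $Z$ is great.

Suppose that $d=8$, and consider the morphism $\P^1\times\P^1\to X$ of Theorem~\ref{thm:B}. A general hyperplane section of $X$ has arithmetic genus nine and geometric genus one. So it has at most eight singular points, and at most four circles lie in $\Sing X$. Every other circle is the image of a fiber of one of the two projections. Hence, four of the great circles come from the same projection, which is then real.

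Let $\cE$ be the bundle of planes of this projection. The quotient $(V\otimes\cO)/\cE$ is globally generated of rank two, and it has degree four by Lemma~\ref{lem:r}(c). It has no trivial summand, since $X$ does not lie in a hyperplane. So both of its summands have degree at most three. The center $(1:0:0:0:0)$ defines a section of this quotient with four zeros, and this section must vanish identically. Thus all the planes pass through the center, and $Z$ is great.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) If $Z$ is not celestial, then at most eleven of its circles lie outside $\cF$, by Lemma~\ref{lem:dir}(a) and Proposition~\ref{prp:eleven}. Conversely, suppose that $Z$ is celestial. If $F^2=0$, then a general point lies on only one member of $\cF$. If $F^2>0$, then it lies on finitely many members of $\cF$, and on infinitely many circles by Lemma~\ref{lem:move}(a). In both cases, infinitely many circles lie outside $\cF$.

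(b) By (a), the surface $Z$ is celestial, and Theorem~\ref{thm:B} gives its degree. If the twelve circles are great, then $Z$ is great by Lemma~\ref{lem:great}. Suppose that the members of $\cF$ are great. Then either $\tau(X)$ is a plane, or a general real point of $\tau(X)$ lies on a unique line of the corresponding family, and this line is real. So $Z$ is great in this case as well. Theorem~\ref{thm:A} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:eleven}]
A surface that is covered by great circles is invariant under the antipodal map, whereas no small circle is invariant. Its small circles thus come in pairs. If it contains eleven of them, then it contains twelve, and Theorem~\ref{thm:main} applies. This proves the first assertion of the corollary. It also shows that the non-celestial surfaces of Examples~\ref{exm:8} and~\ref{exm:12} contain exactly ten small circles. The remaining assertions were verified in these examples.
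\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
Let $B_1,\ldots,B_{12}$ be the given circles. Consider the tuples $(A,p_1,\ldots,p_{12})$, where $A$ is a circle and $p_i\in A\cap B_i$. They form a semialgebraic set, and thus a finite union of connected Nash manifolds \cite[Section~2.9]{BCR}. One of these manifolds contains two tuples whose circles are disjoint, so none of the analytic maps $p_i$ is constant on it. It therefore contains a Nash arc along which all the $p_i$ move. The circle $A$ moves as well, since a fixed circle cannot share infinitely many points with both $B_1$ and $B_2$.

The circles along this arc belong to a family, which covers a surface $Z$ that contains all the $B_i$. If $Z$ were not celestial, then each $B_i$ would be a directrix, because $p_i$ moves. This contradicts Proposition~\ref{prp:eleven}.

So $Z$ is celestial, and by Theorem~\ref{thm:B} it is cut out by a hypersurface of degree at most four. All but finitely many of the given disjoint circles avoid the finite sets $B_i\cap B_j$ with $i\neq j$. Such a circle meets $Z$ in at least twelve points, and lies in $Z$ by B\'ezout's theorem.

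For the last assertion, consider Example~\ref{exm:8}. Each member of the family meets the eleven further circles in real points. A general member meets only finitely many others, since $Y$ is neither a plane nor a cone. So we can choose infinitely many pairwise disjoint members. The only surface that contains infinitely many of them is $Z_8$, which is not celestial.
\end{proof}

\end{document}
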